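# Sharp bounds on the height of K-semistable Fano varieties: threefolds and complexity two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreasson and Berman conjectured that projective space over the integers has the largest height among K-semistable arithmetic Fano varieties. They proved this for canonical models of toric varieties under extra hypotheses. We prove the conjecture for every integral model of a non-singular Fano threefold, and of a singular one that is not K-stable. We also prove it in the presence of a torus action of complexity two, except for non-singular varieties of dimension $4,\dots,8$. The proof degenerates the normed anticanonical ring at points of minimal height, until the functional Santaló inequality applies.

## 1. Introduction

### 1.1. The height of K-semistable Fano varieties

An *arithmetic Fano variety* is a reduced, $S_2$, flat projective scheme $\mathcal X$ over $\mathbb Z$ such that $-\mathcal K_{\mathcal X}$ is a relatively ample $\mathbb Q$-line bundle and the complexification $X$ is a normal variety. Put $n=\dim X$ and $\mathrm{vol}(X)=(-K_X)^n/n!$. A continuous metric on $-K_X$ is *volume-normalized* if the associated measure on $X$ has mass one. For the volume-normalized Fubini–Study metric,
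$$(\overline{-\mathcal K_{\mathbb P^n_{\mathbb Z}}})^{n+1}=\tfrac12(n+1)^{n+1}c_n,\qquad c_n:=(n+1)\sum_{k=1}^n\frac1k-n+\log\frac{\pi^n}{n!}.$$
The following arithmetic counterpart of Fujita's degree bound [Fu] was proposed in [AB1].

**Conjecture 1.1.** *If $X$ is K-semistable, then every volume-normalized continuous psh metric on $-K_X$ satisfies*
$$(\overline{-\mathcal K_{\mathcal X}})^{n+1}\le(\overline{-\mathcal K_{\mathbb P^n_{\mathbb Z}}})^{n+1}.$$
*For normal $\mathcal X$, equality holds exactly when $\mathcal X=\mathbb P^n_{\mathbb Z}$ and the metric is Kähler–Einstein.*

The main theorem of [AB1] treats the canonical model of a toric $X$, when $X$ is $\mathbb Q$-factorial with $n\le6$ or has suitable singularities. The volume gap of Li and Miao [LM] removes these restrictions, and [LMZ] covers toric pairs. Diagonal hypersurfaces and hyperplane arrangements are treated in [AB2]. In dimension at least two these results concern explicit models. Different models are compared in [HO], under stability hypotheses on the reductions.

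Our main result needs no such hypothesis, and its first part needs no symmetry.

**Theorem 1.2.** *Conjecture 1.1 holds for every arithmetic Fano variety $\mathcal X$ such that $X$ satisfies one of the following conditions:*

1. *$n=3$ and $X$ is non-singular;*
2. *$n=3$ and $X$ is not K-stable;*
3. *a torus of dimension $n-d$ acts effectively on $X$, where $d\le2$, excluding the case that $d=2$, $X$ is non-singular and $4\le n\le8$.*

The key estimate of [AB1] extends as follows. Put
$$\kappa_0=\kappa_1=0,\qquad\kappa_2=\log10.$$

**Theorem 1.3.** *Let $X$ be K-semistable, with an effective action of a torus of dimension $n-d$, where $d\le2$. For every model $\mathcal X$ and every volume-normalized continuous psh metric,*
$$\frac{(\overline{-\mathcal K_{\mathcal X}})^{n+1}}{(n+1)!}\le\frac{\mathrm{vol}(X)}2\left(\log\frac{(2\pi^2)^n}{\mathrm{vol}(X)}+\kappa_d\right).$$

For $n\ge4$, the passage from Theorem 1.3 to Theorem 1.2 uses the volume gaps in the preprints [LM] and [OA]. Nothing else depends on them.

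### 1.2. On the proof

We replace the anticanonical ring by its graded ring along a valuation. This does not decrease the height. Two local conditions have to survive. At infinite places the condition is the volume normalization, which we follow using Berndtsson's theorem on Bergman kernels, in the spirit of [BLe]. At finite places it is the integrality of generalized Wronskians.

A K-stable variety has no non-trivial degeneration preserving semistability. We therefore first enlarge the linear series near a point $z$. By Zhang's inequality this costs no height when $z$ has minimal height. The only loss is then the logarithm of a bound for a Bergman function.

Several ingredients are borrowed. The use of Santaló's inequality is from [AB1], and the convexity argument on $\mathbb P^1$ is adapted from [AB2]. The refinements are those of Abban–Zhuang [AZ], and the centres are cut down as in the work of Angehrn–Siu and Helmke on Fujita's freeness conjecture. The passage from $L^2$ to $L^{2/m}$ follows Berndtsson–Păun.

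### 1.3. Organization

Section 2 introduces normed series. Sections 3 and 4 study their degenerations. Theorem 1.3 is proved in Section 5, threefolds are treated in Section 6, and the proof of Theorem 1.2 is concluded in Section 7.

## 2. Normed series and K-semistability

Throughout, $F$ is a totally complex number field, enlarged whenever convenient. Its places $v$ have weights $n_v=[F_v:\mathbb Q_v]/[F:\mathbb Q]$. The letter $K$ denotes the function field of a geometrically integral $F$-variety of dimension $d$. Geometric statements are made over $\overline{\mathbb Q}$. Degrees are taken sufficiently divisible, so rational exponents are allowed.

A *tensor of degree $k$* is an element $\sigma$ of $(\Omega_K^d)^{\otimes(-k)}$. It is *regular* on a normal model if it is regular on the smooth locus. At an infinite place it defines a measure $|\sigma|^{-2/k}$, where $|dx_1\wedge\dots\wedge dx_d|^2$ is Lebesgue measure.

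### 2.1. Geometric setup

A *series* is an algebra $U=\bigoplus U_{k,\chi}t^\chi$, with $k\in\mathbb N$ and $\chi\in\mathbb Z^r$. The space $U_{k,\chi}$ consists either of functions or of tensors of degree $k$. We require $|\chi|\le Ck$, and poles bounded by $k$ times a fixed divisor on a projective model. Elements are always homogeneous, and $\chi$ is their *weight*.

The series is *big* if ratios of elements of equal degree generate $K(t)$. In that case put $\mathrm{vol}(U)=\lim k^{-d-r}\dim U_k$. We use the theory of Okounkov bodies and concave transforms freely [LMu, BC]. The normalized weights $\chi/k$ equidistribute to a measure on a convex set $\Box_U$. Its barycenter $b_U$ is interior when $U$ is big.

Fix a smooth projective model $Y$ and a real valuation $u$ on $K$, trivial on constants, with finite log discrepancy $A_Y(u)$. For a tensor of degree $k$ put
$$u(\sigma)=u(\mathrm{div}_Y\sigma)-kA_Y(u),$$
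which is independent of $Y$. Skoda's inequality gives $|u|\le CkA_Y(u)$ on $U_k$. Let $S_{U,k}(u)$ be the largest mean of $u/k$ over a basis of $U_k$, and let $S_U=\lim S_{U,k}$.

**Lemma 2.1.** *Given $\epsilon>0$, we have $|S_{U,k}-S_U|\le\epsilon A_Y$ for all sufficiently divisible $k$.*

*Proof.* For the complete series of an ample line bundle see [BJ, Cor. 2.10 and §5] and [BL, §5]. In general, extend $u$ by $u(t)=0$ and restrict it to the field generated by $U$. Its log discrepancy there is at most $CA_Y(u)$. By Fujita approximation, $U$ contains, up to a fixed factor, an ample complete series on a smooth model of this field with density at least $1-\delta$. Passing to that subseries changes $S_{U,k}$ and $S_U$ by at most $C\delta A_Y$. ∎

A *list* $\mathbf U=(U;\eta_1H_1,\dots,\eta_pH_p)$ consists of a big tensor series $U$ and function series $H_i$ containing $1$, with coefficients $\eta_i\ge0$. Put $b_{\mathbf U}=b_U+\sum\eta_ib_{H_i}$, and define $S_{\mathbf U}$ in the same way. The list is *semistable* if $b_{\mathbf U}=0$ and $S_{\mathbf U}(u)\le0$ for all quasi-monomial $u$.

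For $R(X)=\bigoplus H^0(X,-kK_X)$ we have $S_{R(X)}=S_X-A_X$, where $S_X$ is the usual expected vanishing order. By the Fujita–Li criterion, $R(X)$ is semistable when $X$ is K-semistable.

Suppose $b_{\mathbf U}=0$. Consider weight zero products of an element of $U_k$ with elements of the $H_i$ of total degree at most $k\sum\eta_i$. Let $m(u)$ be the infimum of $u/k$ on these products. Let $e_U(u)\ge0$ be defined like $S_U(u)$, after subtracting the minimum of $u$ on each $U_{k,\chi}$. Then
$$S_{\mathbf U}\ge m+e_U+\sum\eta_ie_{H_i}.\tag{2.1}$$
To see this, multiply minimal elements of all the weight spaces, with exponents proportional to their dimensions. The resulting weight is $o(1)$, and is corrected using fixed elements of $U$.

**Lemma 2.2.** *If $\mathbf U$ is semistable, some linear combination $\sigma_*$ of such products is klt, that is, $u(\sigma_*)\le-cA_Y(u)$ for some $c>0$ and all $u$.*

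*Proof.* Let $T(u)$ be the pseudoeffective threshold of an ample line bundle $A$ on $Y$. A fixed proportion of the spaces $U_{k,\chi}$ contain a multiple of $H^0(\epsilon kA)$, so $e_U\ge cT$. Thus $m\le-cT$ by (2.1). Also $m\le CT-A_Y$, and hence $m\le-c'A_Y$. By the valuative formula for log canonical thresholds of graded sequences [JM], such a bound already holds in a single degree. Conclude by Bertini's theorem. ∎

Let $\nu$ be an Abhyankar valuation. Thus its value group is $\mathbb Z^s$, with some order, and its residue field $K_\nu$ has dimension $d-s$. Choose $y_1,\dots,y_s$ whose values form a basis, and lifts $x_1,\dots,x_{d-s}$ of a transcendence basis of $K_\nu$. For $\sigma=f\,(d\log y\wedge dx)^{-k}$ put $\nu(\sigma)=\nu(f)$, and define the *leading term*
$$\bar\sigma=\overline{f/y^{\nu(f)}}\;y^{\nu(f)}(dx)^{-k}.$$
Leading terms form a series $\mathrm{gr}_\nu U$ over $K_\nu$, with $s$ further weights. It is big, with the same volume, if $U$ is big. Another choice of $y$ only changes the torus coordinates.

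### 2.2. Arithmetic setup

A *normed series* has submultiplicative norms on the spaces $U_{k,\chi}\otimes F_v$, ultrametric at finite places. Outside a finite set $\Sigma$ of places, which we enlarge freely, they are the Gauss norms along the fibers of a fixed integral model. For $v\in\Sigma$ they dominate $C^{-k}$ times the sup norms of a continuous metric. Put
$$\hat h(U)=\liminf_k\frac{\widehat{\deg}\,U_k}{k\dim U_k},\qquad\widehat{\deg}\,U_k=-\sum_vn_v\log\|\sigma_1\wedge\dots\wedge\sigma_{\dim U_k}\|_v,$$
where $(\sigma_i)$ is any basis. Replacing archimedean norms by their John ellipsoids does not affect $\hat h$. Every subspace of $U_k$ has degree at most $Ck$ times its dimension.

We give $\mathrm{gr}_\nu U$ the quotient norms for $v\in\Sigma$ and the Gauss norms elsewhere. The required lower bound follows from Cauchy's estimates. At almost all places, integral elements have integral leading terms. Hence
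$$\hat h(\mathrm{gr}_\nu U)\ge\hat h(U).\tag{2.2}$$

For $j\ge1$ put $N=\binom{d+j}d$ and $q=jN/(d+1)$. The *Wronskian*
$$\mathrm{Wr}_j(f_1,\dots,f_N)=\det\left(\partial^\beta f_i/\beta!\right)_{|\beta|\le j}(dx_1\wedge\dots\wedge dx_d)^{q}$$
does not depend on the coordinates. Multiplying all $f_i$ by $g$ multiplies it by $g^N$. It therefore sends $N$ sections of a line bundle $L$ to a section of $NL+qK_Y$. A norm is *closed* if $\|\mathrm{Wr}_j(s_1,\dots,s_N)\|\le\prod\|s_i\|$ whenever this is defined.

Let $v$ be finite. A *Wronskian valuation* $w$ is an absolute value on the function field over $\mathbb C_v$, extending $|\cdot|_v$, together with a norm on the line $\Omega^d$, such that $|\mathrm{Wr}_j(f_1,\dots,f_N)|_w\le\prod|f_i|_w$ for all functions. The case $j=1$ gives $|\partial_if|_w\le C|f|_w$. Since $|\beta!|_v^{-1}$ grows at most exponentially,
$$|\partial^\beta f/\beta!|_w\le C^{|\beta|}|f|_w.\tag{2.3}$$
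By Taylor's formula, if $f$ is a polynomial of degree $k$ in some of the coordinates, its coefficients have absolute value at most $C^k|f|_w$.

Let $v$ be infinite. A finite set $\mathcal S$ of elements $\sigma_i\in U_{k_i,\chi_i}\otimes\mathbb C$ of norm at most one defines a measure on $Y$:
$$\mu_{\mathcal S}=\pi^r\int_{\mathbb R^r}\min_i\left(|\sigma_i|^2e^{\langle\chi_i,\xi\rangle}\right)^{-1/k_i}d\xi .$$
The integral comes from the volume form $|d\log t|^2$, with $\xi=\log|t|^2$.

**Definition 2.3.** A big normed tensor series is *admissible* if:

- at each finite $v\in\Sigma$ there is a Wronskian valuation with $|\sigma|_w\le\|\sigma\|_v$ for all $\sigma$ of weight zero;
- at each infinite place, every $\mu_{\mathcal S}$ has mass at least one.

### 2.3. Arithmetic Fano varieties

Give $R(X)$ the sup norms of the model metrics of $-\mathcal K_{\mathcal X}$ and of the given metric at infinity. By the arithmetic Hilbert–Samuel theorem [Zh],
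$$(\overline{-\mathcal K_{\mathcal X}})^{n+1}=(n+1)!\,\mathrm{vol}(X)\,\hat h(R(X)).\tag{2.4}$$
Each $\mu_{\mathcal S}$ dominates the probability measure defined by the metric.

**Lemma 2.4.** *At finite places these norms are closed.*

*Proof.* By Epp's theorem [Ep], after a finite extension of $F_v$ the normalization $\mathcal X'$ of the base change of $\mathcal X$ has generically smooth special fiber. The pullback of $-\mathcal K_{\mathcal X}$ is $-\mathcal K_{\mathcal X'}-\mathcal C$, where $\mathcal C\ge0$ is the conductor. The sup norm is the maximum of the absolute values at the generic points of the special fiber. At such a point choose étale coordinates $x$. Divided derivatives preserve the local ring, and $dx$ has norm at most one because $\mathcal C\ge0$. ∎

## 3. Degeneration of the local conditions

Let $U$ be a big normed tensor series whose weight zero elements are regular on a normal $\mathbb Q$-Gorenstein projective model $Y$. Let $Y\to Z$ be a surjective morphism with connected fibers onto a smooth variety, let $H$ be ample on $Z$, and let $z\in Z(F)$. Choose a root $s_z$ of a section of a multiple of $H$, with $s_z(z)\ne0$. Division by powers of $s_z$ turns the section ring of $H$ into a function series. We denote it by $H$ and assume that it is normed.

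Fix a rational $\gamma\ge0$, a constant $B\ge1$, and reals $h_v$ vanishing outside $\Sigma$. We assume the following.

**(F)** For finite $v\in\Sigma$, the algebra $\mathcal R=\bigoplus_{k,l}H^0(Y,-kK_Y+lH)\otimes\mathbb C_v$ has a closed submultiplicative norm. It satisfies $\|\sigma s\|\le\|\sigma\|\|s\|$ for $\sigma\in U$ of weight zero and $s\in H$. Over an analytic neighborhood of $z$, and for a fixed metric on $-K_Y$,
$$|\tau/s_z^l|\le C^ke^{lh_v}\|\tau\|\qquad(\tau\in\mathcal R_{k,l}).$$

**(I)** For infinite $v$, the norms on $H$ are the sup norms of a continuous metric with $|s_z(z)|=e^{-h_v}$. For each $\mathcal S$ there are an integer $m$ and a finite measure $\mu\le\mu_{\mathcal S}$ such that
$$|s(z)|^{2/m}\le B\int_Y|s|^{2/m}d\mu\qquad(s\in H^0(Z,m\gamma H)).$$

Let $\nu$ be an Abhyankar valuation with center $z$ on $Z$. Let $W$ be the series with $W_k=\mathrm{gr}_\nu U_k\cdot\mathrm{gr}_\nu H_{\gamma k}$. Fix $\delta>0$. For $v\in\Sigma$, give $W$ the largest norms for which
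$$\|\bar\sigma\bar s\|\le B_v^{k/2}e^{\gamma k(h_v+\delta)}\|\bar\sigma\|\|\bar s\|.$$
Here $B_v=B$ at infinite places and $B_v=1$ at finite places.

**Proposition 3.1.** *If $0$ is interior to $\Box_W$, then $W$ is admissible.*

We allow $Z$ to be a point, with $\gamma=0$ and $B=1$. In that case $W=\mathrm{gr}_\nu U$.

### 3.1. Proof at the infinite places

A finite family in the unit balls of $W$ is dominated, up to an arbitrarily small error, by products $\bar\sigma_j\bar s_i$, where $\sigma_j\in U$ and $s_i\in H_l$ have norm at most one. Let $I$ be the mass of the measure defined by all these products. It suffices to prove that $e^{2\gamma h_v}I\ge1/B$, and we may assume $I<\infty$.

Put $\mathcal S=\{\sigma_j\}$ and take $m,\mu$ from (I). Let $s_0$ minimize $J(s)=\int|s|^{2/m}d\mu$ subject to $|s(z)|=1$, and put
$$\mu'=\frac{|s_0|^{2/m}}{\max_i|s_i|^{2\gamma/l}}\,\mu_{\mathcal S}\ \ge\ |s_0|^{2/m}\mu_{\mathcal S}.$$

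The function $\max_j k_j^{-1}(\log|\sigma_j|^2+\langle\chi_j,\xi\rangle)$ is uniformly Lipschitz in $\xi$. By linear programming duality, its minimum over $\xi$ is given by finitely many weight zero products of the $\sigma_j$. These are regular on $Y$, so the density of $\mu_{\mathcal S}$ is locally bounded below on $Y_{\rm reg}$. Hence any holomorphic function in $L^2(\mu')$ on a Zariski open set equals $s/s_0$ for some $s\in H^0(Z,m\gamma H)$.

Choose a smooth affine model $V$ with étale coordinates $(y,x)$, on which $\nu$ is monomial along $E=\{y=0\}$. We may arrange that all the functions involved are monomials in $y$ times units. Consider the Stein manifold
$$\mathcal V=\{(p,\zeta,\tau)\in V\times(\mathbb C^*)^s\times\mathbb C:\ y(p)=\tau\zeta\}.$$
In the formula for $\mu'$, replace each monomial $y^\alpha$ by $\zeta^\alpha$, and $d\log y$ by $d\log\zeta$. This gives measures on the fibers of $\tau$. Their weight is psh on $\mathcal V$, since by Prékopa's theorem it is a convex function of pluriharmonic functions. For $|\tau|=1$ we recover $\mu'$. For $\tau=0$ the mass is $e^{2\gamma h_v}I$.

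The logarithm of the fiberwise Bergman kernel is psh [Be, GZ]. On the central fiber the kernel is at least the reciprocal of the mass. Apply the submean inequality on a disc $\{|\tau|\le1\}$ with $x$ and $\zeta$ constant, and let $\zeta\to0$. We obtain a section $s$ with
$$|s(z)|=1,\qquad\int|s/s_0|^2d\mu'\le e^{2\gamma h_v}I.$$
By Hölder's inequality,
$$J(s_0)\le J(s)\le(e^{2\gamma h_v}I)^{1/m}J(s_0)^{1-1/m}.$$
Since $J(s_0)\ge1/B$, the claim follows.

### 3.2. Proof at the finite places

*Step 1: reduction to finitely many functions.* Let $\mathcal G=\mathrm{gr}_\nu\mathcal R$, with its quotient norms. It is graded by $(k,l,\chi)$. The Wronskian of leading terms, taken in the $d$ variables $(y,x)$, is either zero or the leading term of the Wronskian. So the norm on $\mathcal G$ is closed.

The series $W$ is big and $0$ is interior to its weights. We can therefore choose $\sigma_0$ in the weight zero part $\mathcal G_0$ such that
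$$\mathcal G[\sigma_0^{-1}]=\mathcal O(E)[y^{\pm1},(dx)^{\pm1},\bar s_z^{\pm1}],\tag{3.1}$$
where $E$ is a smooth affine model of $K_\nu$ with étale coordinates $x$.

Replace $\sigma_0$ by $\sigma_0\bar s_z^{\,l_0}$. By (F) and Cauchy's estimates on a polydisc in $E$, its spectral norm is at least $c\,e^{-l_0h_v}$, with $c>0$ independent of $l_0$. Let $\mathcal Z$ be the compact set of multiplicative seminorms on $\mathcal G_0$ that are bounded by the norm and satisfy $|\sigma_0|\ge\frac c2e^{-l_0h_v}$. For $l_0$ large, $|\bar s_z|\ge e^{-h_v-\delta}$ on $\mathcal Z$.

It suffices to find a point of $\mathcal Z$ satisfying all the Wronskian inequalities for functions in $\mathcal O(E)$. Its kernel is then stable under the $\partial/\partial x_i$, and hence zero. So it is a Wronskian valuation, and it is dominated by the norm of $W$. By compactness, it is enough to satisfy finitely many of the inequalities up to an arbitrarily small error. Let $f_1,\dots,f_a$ be the non-zero functions occurring in them.

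*Step 2: choice of a point.* For small $p\in\mathbb Q_{>0}^a$, a power of $\sigma_p=\sigma_0\prod f_i^{p_i}$ lies in $\mathcal G_0$. The function $\Lambda(p)=-\log\|\sigma_p\|_{\rm sp}$ is finite and concave, hence differentiable almost everywhere. Given $\epsilon>0$, we can thus choose an arbitrarily small rational $p$ at which any two supergradients differ by less than $\epsilon$.

The spectral norm of $\sigma_p$ is attained by a bounded multiplicative seminorm [Bk, Thm. 1.3.1]. For $p$ small, the same Cauchy estimate shows that this seminorm lies in $\mathcal Z$. By (3.1) it is given by a point $o\in E(\mathbb K)$, over a complete algebraically closed extension $\mathbb K$, together with non-zero values of $dx$ and $\bar s_z$. Let $\lambda$ be the value of $dx$.

The affine function $p'\mapsto-\log|\sigma_{p'}(o)|$ supports $\Lambda$ at $p$. Therefore
$$\|\sigma_{p'}/\sigma_{p'}(o)\|_{\rm sp}\le\exp(\epsilon|p'-p|_1)\qquad\text{for }p'\text{ near }p.\tag{3.2}$$

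*Step 3: an inequality for the Chebyshev function.* Extend scalars to $\mathbb K$, center $x$ at $o$, and fix a monomial order refining the degree. Write elements of $\mathcal G$ as
$$(c\,x^\alpha+\text{higher terms})\,y^\chi\,(dx/\lambda)^{-k}\,(\bar s_z/\bar s_z(o))^l.$$
For $P=(k,l,\chi,\alpha)$, let $G(P)$ be the supremum of $\log|c|$ over such elements of norm at most one. This function is superadditive.

Let $P_0$ be the exponent of $\sigma_0$. By (3.1), near $P_0$ the cone of exponents is $\{\alpha\ge0\}$. There $|G(P)|\le C|P|$, the upper bound coming from (F). Thus $g(P)=\lim G(iP)/i$ exists at rational points and is concave and homogeneous. The convergence is locally uniform in the interior [WN]. By the choice of $o$, we have $g\le0$ where $\chi=\alpha=0$.

Put $\mathbf 1=(1,\dots,1)$ and $\mathbf a=(1,0,0,\mathbf 1)$. Take exponents $P_1,\dots,P_N$ with the same $(k,l)$, whose $(\chi,\alpha)$ form a translate of $\{\beta\in\mathbb N^d:|\beta|\le j\}$. The monomials of degree at most $j$ have Wronskian determinant $\pm1$. So closedness gives
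$$G\Big(\sum P_i-q\mathbf a\Big)\ge\sum G(P_i)+q\log|\lambda|.$$
Let $\Delta=\{(0,0,\beta):\beta_i\ge-1,\ \sum\beta_i\le1\}$, a simplex with barycenter zero. In the limit we get
$$g(P-t\mathbf a)\ge\operatorname*{mean}_{P+t\Delta}g+t\log|\lambda|.\tag{3.3}$$
At points of differentiability this gives $\partial_{\mathbf a}g\le-\log|\lambda|$.

Now let $P=(k,l,0,0)$ be rational and close to $P_0$, and apply (3.3) at $P+t\mathbf a$. The limits of a concave function at a boundary point, along interior directions, all agree. Hence $\lim_{t\to0}g(P+t\mathbf a)\le g(P)\le0$. Integrating the derivative bound, we conclude that
$$g\big(P_0+(0,0,0,t\mathbf 1)\big)\le-t\log|\lambda|\qquad\text{for small }t>0.\tag{3.4}$$

*Step 4: conclusion.* Consider $N$ of the functions $f_i/f_i(o)$, and let $D$ be the value of their Wronskian determinant at $o$. We may assume $D\ne0$. Triangularize their $j$-jets by Gaussian elimination over the valuation ring of $\mathbb K$, and let $Q$ be the product of the resulting functions. Then $Q$ is a polynomial of degree $N$ in the $f_i/f_i(o)$ with integral coefficients. Its leading term is $\pm Dx^{q\mathbf 1}$.

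By (3.2), the spectral norm of $Q^t\sigma_p/\sigma_p(o)$ is at most $e^{\epsilon Nt}$ for small rational $t$. Comparison with (3.4) gives
$$|D|\,|\lambda|^q\le e^{\epsilon N}.$$
This is the required Wronskian inequality, up to the allowed error. ∎

## 4. Degenerations preserving semistability

Suppose that a morphism $\operatorname{Spec}K\to Z$ is given. A valuation is *near $z$* if the closure of its center on $Z$ contains $z$. A list is *semistable near $z$* if $b_{\mathbf U}=0$ and $S_{\mathbf U}\le0$ on quasi-monomial valuations near $z$.

**Lemma 4.1.** *Let $\mathbf U$ be semistable near $z$. Let $u$ be a quasi-monomial valuation near $z$ with $S_{\mathbf U}(u)=0$. Then $\mathrm{gr}_u\mathbf U$ is semistable near $z$.*

*Proof.* Let $u'$ be a quasi-monomial valuation on $K_u$ near $z$, possibly trivial. Extend it by assigning arbitrary real values to the new variables $y$. Choose a model dominating $Z$ on which $u$ and $u'$ are monomial in coordinates $(y,x)$. Let $u_\epsilon$ be the monomial valuation with weights $u+\epsilon u'$. It is near $z$ for small $\epsilon>0$.

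For any fixed element, $u_\epsilon(\sigma)=u(\sigma)+\epsilon u'(\bar\sigma)$ once $\epsilon$ is small. Moreover $u_\epsilon\ge u-C\epsilon k$ on all elements of degree $k$.

Fix $\delta>0$ and a series $U$ of the list. The filtration by $u'$ is approximated by finitely generated ones [BC]. So for large $k$ there is a basis of $\mathrm{gr}_uU_k$ on which $u'/k$ has mean at least $S_{\mathrm{gr}U}(u')-\delta$, and all but a fraction $\delta$ of whose members are monomials in a fixed finite set. Lifting it gives, for small $\epsilon$,
$$S_U(u_\epsilon)\ge S_U(u)+\epsilon\big(S_{\mathrm{gr}U}(u')-C\delta\big).$$
Sum over the list and let $\delta\to0$. This gives $S_{\mathrm{gr}\mathbf U}(u')\le0$. As the values on $y$ were arbitrary, the new components of the barycenter vanish. ∎

**Lemma 4.2.** *Assume that $d\le2$, or that $Z=X$ is a non-singular Fano threefold with $\mathbf U=R(X)$ and $H=-K_X$. Let $\mathbf U$ be semistable near $z$. Suppose that the closure $Z_0\ni z$ of the image of $\operatorname{Spec}K$ has positive dimension. Let $\eta$ be maximal such that $\mathbf U'=(\mathbf U;\eta H|_{Z_0})$ is semistable near $z$. Then $S_{\mathbf U'}(u)=0$ for a non-trivial quasi-monomial $u$ near $z$.*

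*Proof.* We use a generic limit, as in [BJ]. On a smooth model $Y$ dominating $Z_0$, write
$$-S_{\mathbf U'}(u)=A_Y(u)+u(D)-S^+(u).$$
Here $D$ is an effective divisor, and $S^+$ is a positive combination of mean vanishing orders of regular sections. In the threefold case we can take $D=0$.

By maximality there are $u_i$ near $z$ with $A_Y(u_i)=1$ and $S_{\mathbf U'}(u_i)\to0$. Their ultralimit is a valuation $u^*$ near $z$, on the base change of $Y$ to an ultrapower of $\overline{\mathbb Q}$. Testing on log smooth models gives $A_Y(u^*)\le1$. Lemma 2.1 gives $S^+(u^*)=\lim S^+(u_i)=1+u^*(D)$. In particular $u^*$ is non-trivial.

In the local ring at its center, let $\mathfrak a_\bullet$ be the valuation ideals of $u^*$. The infimum of $(A_Y(u)+u(D))/u(\mathfrak a_\bullet)$ is attained at a quasi-monomial $u$. This is proved in [JM] for local rings of dimension at most two, and in [Xu] for the remaining case of a closed point with $D=0$. Normalize $u(\mathfrak a_\bullet)=1$. Then $u\ge u^*$ on the local ring, so $S_{\mathbf U'}(u)\ge0$.

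Finally, specialize a log smooth model of $u$ to $\overline{\mathbb Q}$. A general specialization preserves $A_Y(u)$, $u(D)$ and nearness to $z$. By semicontinuity it does not decrease $S^+$. ∎

Start with a semistable $U$ and $Z_0=Z$, and apply the two lemmas alternately until the center on $Z$ is $z$. The dimension of the field drops at each step. We obtain a composite valuation $\nu$, centers $Z_0\supseteq\dots\supseteq Z_p=\{z\}$ and numbers $\eta_0,\dots,\eta_{p-1}\ge0$. These do not depend on any norms.

Choose a rational $\gamma\ge\sum_{i<p}\eta_i$ and put $\eta_p=\gamma-\sum_{i<p}\eta_i$. Then
$$\big(\mathrm{gr}_\nu U;\ \eta_0\,\mathrm{gr}(H|_{Z_0}),\dots,\eta_p\,\mathrm{gr}(H|_{Z_p})\big)\tag{4.1}$$
is semistable. Each $\mathrm{gr}(H|_{Z_i})$ is a sum of weight spaces of $\mathrm{gr}_\nu H$. Write $\hat h(Z_i)=\hat h(H|_{Z_i})$, computed with quotient norms.

**Proposition 4.3.** *Assume (F) and (I), and put $h=\sum n_vh_v$. For every $\epsilon>0$ there is an admissible semistable subseries $U'\subset W$ with $\mathrm{vol}(U')\ge\mathrm{vol}(U)-\epsilon$ and*
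$$\hat h(U')\ge\hat h(U)+\sum_i\eta_i\big(\hat h(Z_i)-h\big)-\tfrac12\log B-\epsilon.$$

*Proof.* By Proposition 3.1, every big subseries of $W$ is admissible. Lemma 2.2 gives a klt element $\sigma_*\in W$ of weight zero, which we formally normalize to degree one.

For large $l$, Minkowski's second theorem gives a basis of $\mathrm{gr}(H|_{Z_i})_l$ whose mean arithmetic degree is at least $l(\hat h(Z_i)-o(1))$. Let $g_i$ be the product of its members, normalized to degree one. Put $g=\prod g_i^{\eta_i'}$, where the $\eta_i'$ are rational, tend to $\eta_i$, and have sum $\gamma$. The weight of $g$ is $-b_{\mathrm{gr}U}+o(1)$.

Choose finitely many exposed points of $\Box_{\mathrm{gr}U}$ whose convex hull contains the barycenter in its interior. Cutting off small caps at these points moves the barycenter to any prescribed nearby point. So by discarding a fraction $o(1)$ of the weight spaces, we obtain a subseries $U''\subset\mathrm{gr}_\nu U$ such that $\bigoplus g^kU''_k$ has barycenter zero. By Lemma 2.1 and the semistability of (4.1), this last series has $S\le o(1)A_Y$.

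Fix a small rational $\theta>0$, and then take $l$ large. The series
$$U'_k=\sigma_*^{\theta k}\,g^{(1-\theta)k}\,U''_{(1-\theta)k}$$
is semistable. The discarded spaces have slope at most $Ck$. Hence (2.2) gives the estimates when $\theta$ and $\delta$ are small. ∎

**Lemma 4.4.** *Let $\sigma$ be a regular tensor on a normal variety $Y$, and let $\nu=\mathrm{ord}_E$ satisfy $\nu(\sigma)=0$. If $E$ is a divisor on $Y$, or if $\dim Y=2$, then $\bar\sigma$ is regular on the normalization of $E$.*

*Proof.* The first case is the effectivity of the different. On a surface, $\sigma$ remains regular on the minimal resolution, by the negativity lemma. If the center of $\nu$ is a point, then $\mathrm{div}(\sigma)/k$ is not klt there, so it has multiplicity at least one. Thus $\sigma$ remains regular on the blow-up. Repeat until $E$ appears. ∎

## 5. Height inequalities in complexity at most two

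**Theorem 5.1.** *Let $U$ be admissible and semistable, with $d\le2$. Suppose that its weight zero elements are regular on a normal projective model. Then*
$$2\hat h(U)\le\log\frac{(2\pi^2)^{d+r}}{\mathrm{vol}(U)}+\kappa_d.$$

Let $\Phi$ be convex on $\mathbb R^r$ and let $\rho$ be a probability density with mean zero. Then
$$\log\int e^{-\Phi}\le r\log2\pi+\int\Phi^*\rho+\int\rho\log\rho.\tag{5.1}$$
Indeed, after a translation we may assume that $e^{-\Phi}$ has barycenter zero. Then $\int e^{-\Phi}\int e^{-\Phi^*}\le(2\pi)^r$ by [AKM], and Jensen's inequality gives (5.1).

### 5.1. The case $d=0$

Here $U$ is spanned by monomials. The superadditive function $-\log\|t^\chi\|_v$ of $(k,\chi)$ has a concave limit $g_v$ on $\Box_U$. Put $g_U=\sum n_vg_v$. Then $\hat h(U)$ is at most the mean of $g_U$.

At finite places, admissibility gives $g_v(0)\le0$. At infinite places, apply (5.1) to the convex functions defined by an increasing sequence of finite sets $\mathcal S$. For every bounded density $\rho$ on $\Box_U$ with mean zero, we obtain
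$$2\int g_U\,\rho\le r\log2\pi^2+\int\rho\log\rho.\tag{5.2}$$
This holds without semistability. For semistable $U$, take $\rho$ uniform.

### 5.2. The case $d=1$

The curve has big anticanonical bundle, so it is $\mathbb P^1$. For $y$ interior to $\Box_U$, let $\ell(y)$ be the volume of the slice of weight $y$, and let $\Psi_p(y)$ be its asymptotic order of vanishing at $p\in\mathbb P^1$. The functions $\Psi_p$ are convex and $\ell(y)+\sum_p\Psi_p(y)=2$. The weights have density $\rho=\ell(y)/\mathrm{vol}(U)$. Put
$$\bar\ell=\int\ell\rho,\qquad m_p=\int\Psi_p\rho,\qquad\theta=1-\bar\ell/2.$$
Regularity gives $m_p\ge\Psi_p(0)\ge0$. Semistability gives $S_U(\mathrm{ord}_p)=m_p-\theta\le0$. Also $\sum m_p=2\theta$.

Suppose that $m_p=\theta$ for some $p$. Then $\mathrm{gr}_pU$ has barycenter zero. Apply Proposition 3.1 with $Z$ a point, and then §5.1. Condition (F) holds for $|\cdot|_w$ by (2.3).

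Otherwise fix a finite set $P$ such that $0<m_p<\theta$ on $P$ and $\sum_Pm_p>\theta$. Approximate $\rho$ by a piecewise constant rational density $\rho'$ with mean zero, supported on a finely triangulated polytope in the interior of $\Box_U$. Let $y_a$ be the vertices, $\lambda_a$ the barycentric coordinates, and $\rho_a=\int\lambda_a\rho'$. Consider the weight zero series
$$V_k=\prod_aU_{k\rho_a,\,k\rho_ay_a},$$
with the largest norms bounded by the products of the norms.

If $\Phi=\max_a(\Phi_a+\langle y_a,\cdot\rangle)$, then $\int\Phi^*\rho'\le-\sum\rho_a\Phi_a$. Apply (5.1) over each point of $\mathbb P^1$. It follows that every measure $\mu_{\mathcal S}$ of $V$ has mass at least $e^{-c}$, where
$$c=r\log2\pi^2+\int\rho'\log\rho'.$$

The invariants $\bar\ell',m_p',\theta'$ of $V$ are close to those of $U$. Consider the polytope of divisors $D$ of degree zero on $P$ with $0\le m'_p+D_p\le\theta'$. At a vertex, all but at most one of these numbers are $0$ or $\theta'$. Their sum exceeds $\theta'$, so one of them equals $\theta'$. Write $0=\sum t_jD^j$ as a convex combination of vertices, and let $p_j$ be a point where $m'+D^j=\theta'$. Move the $D^j$ slightly to rational interior points, adjusting the $t_j$. Choose functions $\varphi_j$, with rational exponents, such that $\mathrm{div}\,\varphi_j=D^j$ and $\prod\varphi_j^{t_j}=1$.

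The series $V^j=\bigoplus\varphi_j^kV_k$ is regular on $\mathbb P^1$. It becomes admissible if the norms of $V_k$ are multiplied by $e^{ka_{j,v}}$, with the following constants:

- at finite places, $a_{j,v}=\log|\varphi_j|_w$;
- at infinite places, $e^{-2a_{j,v}}=\inf_{\mathcal S}\int|\varphi_j|^{-2}d\mu_{\mathcal S}$, an infinite value being replaced by a sufficiently large one.

At finite places $\sum_jt_ja_{j,v}=0$. At infinite places Hölder's inequality gives $\sum_jt_ja_{j,v}\le c/2$. So some $j$ satisfies $\sum_vn_va_{j,v}\le c/2$.

Apply Proposition 3.1 and (5.2) to $\mathrm{gr}_{p_j}V^j$. Its interval of weights has length $\bar\ell'$, and its midpoint is arbitrarily close to zero. By the product formula, the mean of $g_{\mathrm{gr}V}$ is at most
$$\tfrac12\big(c+\log(2\pi^2/\bar\ell')\big)+o(1).$$
On the other hand, multiply elements lying at the same relative position in the slices over the $y_a$. This shows that the mean is at least $\sum_a\rho_a\operatorname{mean}g_{\mathrm{gr}U}(y_a,\cdot)$, which is at least $\hat h(U)-o(1)$. Since $P$ is finite, passing to the limit gives
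$$2\hat h(U)\le(r+1)\log2\pi^2+\int\rho\log\rho-\log\bar\ell.$$
By Jensen's inequality, the last two terms sum to at most $-\log\mathrm{vol}(U)$.

### 5.3. The case $d=2$

Regular tensors remain regular on the minimal resolution and under birational morphisms. So we may assume that the model $Y$ is $\mathbb P^2$ or geometrically ruled.

The base of the ruling is rational. Otherwise $-K_Y$ is big with $K_Y^2\le0$, so there is a curve $C$ of positive genus with $C^2<0$. By adjunction, $C$ has coefficient at least one in every effective anticanonical $\mathbb Q$-divisor. This contradicts Lemma 2.2.

Let $Y\to Z=\mathbb P^b$ be the identity ($b=2$) or the ruling ($b=1$), and let $H=\mathcal O(1)$. If $S_U(u)=0$ for a non-trivial $u$, we are done by Lemmas 4.1 and 4.4, Proposition 3.1 over a point, and the previous cases. Assume from now on that there is no such $u$.

**Lemma 5.2.** *For every $z$, the construction of Section 4 allows $\gamma=b+1$.*

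*Proof.* By (2.1) and regularity, $S_U\ge-A_Y$. Test on the fiber over $z$ if $b=1$, and on the blow-up of $z$ if $b=2$. This gives $\eta_0\frac b{b+1}\le b$.

It remains to treat the case that $b=2$ and $Z_1$ is a curve, say of degree $a$. Let $p$ be a point of its normalization over $z$. The slice of $\mathrm{gr}_{Z_1}H$ of weight $y\in[0,1/a]$ has volume $a(1-ay)$. Hence $e_{\mathrm{gr}H}(\mathrm{ord}_p)=a/3$, while $e_{H|_{Z_1}}(\mathrm{ord}_p)=a/2$. Lemma 4.4 gives $m(\mathrm{ord}_p)\ge-1$. So (2.1) yields $a\eta_0/3+a\eta_1/2\le1$, and thus $\eta_0+\eta_1\le3$. ∎

For a Wronskian valuation $w$, define $|s|_w$ on forms by dividing by a power of the first homogeneous coordinate.

**Lemma 5.3.** *For each $\epsilon>0$ there is a semipositive model metric on $H$ with the following property. For every $z$, condition (F) holds with its sup norms on $H$, with $|\cdot|_w$ on $\mathcal R$, and with $h_v=-\log|s_z(z)|+\epsilon$.*

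*Proof.* Represent points $x\in Z(\mathbb C_v)$ by unit vectors. Put
$$\psi_l(x)=\frac1l\log\sup_{\deg s=l}\frac{|s(x)|}{|s|_w},\qquad\psi=\sup_l\psi_l.$$
We claim that $\psi\le\psi_l+\epsilon$ for some $l$.

By (2.3), on forms of degree $l$ the norm $|\cdot|_w$ is within a factor $C^l$ of the Gauss norm. Take unimodular coordinates centered at $x$. Define $G_x(l,\alpha)$ by leading coefficients at $x$, as in §3.2, and let $g_x$ be its concave limit on the unit simplex. The functions $g_x$ are uniformly bounded, $g_x(0)=\psi(x)$, and $G_x(l,\alpha)\le l\,g_x(\alpha/l)$.

The sum $\sum_\alpha G_x(l,\alpha)$ computes the norm of the determinant of the monomial basis, so it is independent of $x$. Riemann sums of uniformly bounded concave functions converge uniformly. Hence the non-negative differences $g_x(\alpha/l)-G_x(l,\alpha)/l$ have mean tending to zero, uniformly in $x$.

Fix a small $t>0$. By concavity, for large $l$ the mean of $G_x/l$ over $|\alpha|\le tl$ is at least $\psi(x)-O(t)$. Take the Wronskian of order $j=tl$ of nearly extremal forms with these exponents. It is a form of degree $l'=Nl(1-t)$. By (2.3) its $w$-norm is at most $C^q$. Its value at $x$ is the product of the leading coefficients. Thus $\psi_{l'}\ge\psi-O(t)$, which proves the claim.

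Use the metric $\psi_l$, approximated by one defined by finitely many algebraic forms of $w$-norm at most one. Its sup norms dominate $|\cdot|_w$, and it is locally constant on $Z(\mathbb C_v)$. For $b=2$, the claim is now the bound required in (F). For $b=1$, expand $\tau\in\mathcal R_{k,l}$ in the fiber coordinate. By (2.3), its coefficients are forms of degree $l+O(k)$ with $w$-norm at most $C^k|\tau|_w$. Apply the claim to these forms. ∎

Next consider an infinite place. Multiplying elements of $U$ by a high power of $\sigma_*$ shows that some $\mu_{\mathcal S}$ is finite. The measures $\mu_{\mathcal S}$ therefore decrease to an absolutely continuous measure of finite mass at least one. Let $\mu$ be its normalization to mass one.

The measure $\mu$ charges no hypersurface. By the existence of balanced metrics [BLY, Do], there is a basis $(s_i)$ of $H^0(Z,(b+1)H)$ such that
$$\int\frac{s_i\bar s_j}{\sum|s_k|^2}\,d\mu=\frac{\delta_{ij}}{h^0((b+1)H)}.$$
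The corresponding Fubini–Study metric satisfies (I) at every $z$, with $m=1$ and $B=h^0((b+1)H)\le10$.

We now have a semipositive adelic metric on $H$. For such a metric, the extension and Hilbert–Samuel theorems identify $\hat h(Z')$ with the normalized height of a subvariety $Z'$. Zhang's inequality [Zh] gives
$$\hat h(Z')\ge\inf_{x\in Z(\overline{\mathbb Q})}\hat h(x).\tag{5.3}$$
Choose $z$ with height within $\epsilon$ of this infimum, and apply Proposition 4.3. The resulting series $U'$ has $d\le1$, and it is regular by Lemma 4.4. Moreover,
$$2\hat h(U')\ge2\hat h(U)-\log10-O(\epsilon).$$
The previous cases complete the proof of Theorem 5.1. ∎

### 5.4. Proof of Theorem 1.3

The torus $T$ may be taken over $F$. Write the function field of $X$ as $K(t)$, with $K$ the field of invariants. For generic $\xi$, put
$$u\Big(\sum f_\chi t^\chi\Big)=\min_{f_\chi\ne0}\langle\chi,\xi\rangle.$$
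Then $S_{R(X)}(u)$ is linear in $\xi$ and non-positive, so it vanishes. The series $\mathrm{gr}_uR(X)$ is $R(X)$ with its weight decomposition. It is semistable by Lemma 4.1. It is admissible by Lemma 2.4 and Proposition 3.1, with $Z$ a point.

Each prime divisor of $\operatorname{Proj}R(X)^T$ is dominated by a divisor of $X$. If $\omega$ generates the canonical sheaf of the quotient there, then $\omega\wedge d\log t$ is a local equation times a logarithmic form. It therefore has no pole along that divisor of $X$. Hence weight zero elements are regular on the quotient. Now apply Theorem 5.1, (2.2) and (2.4). ∎

## 6. The height of Fano threefolds

Let $n=3$ and $V=(-K_X)^3$. Define the *excess*
$$\mathcal E=2\hat h(R(X))-\log\frac{(2\pi^2)^3}{\mathrm{vol}(X)}.$$

We use the following consequence of [BCHM, Cor. 1.4.3]. Suppose that $A_X\ge(1+\eta)S_X$ on valuations near a point $z$. Let $E$ be a divisor over $X$, near $z$, with
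$$A_X(E)-(1+\eta)S_X(E)<1.\tag{6.1}$$
Then, over a neighborhood of $z$, the divisor $E$ appears on a normal model with no other exceptional divisor. Indeed, let $D$ be a basis type divisor of large level adapted to $E$. For small $\epsilon$, Lemma 2.1 shows that $(X,(1+\eta-\epsilon)D)$ is klt at $z$, and that $E$ has log discrepancy less than one. The same argument works globally if $A_X\ge(1+\eta)S_X$ everywhere. Lemma 4.4 applies on this model.

**Proposition 6.1.** *If $X$ is K-semistable and not K-stable, then $\mathcal E\le\log10$.*

*Proof.* By the valuative criterion there is a divisor $E$ with $A_X(E)=S_X(E)$. The series $\mathrm{gr}_ER(X)$ is semistable by Lemma 4.1, admissible by Proposition 3.1, and regular by the preceding remark. Apply Theorem 5.1. ∎

Assume now that $X$ is non-singular and K-stable. It has a Kähler–Einstein metric [CDS]. This metric maximizes the volume-normalized height [AB1], so we work with it. Let $\mu$ be its probability measure, and put
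$$\Theta(\gamma)=3\big((1+\gamma)\log(1+\gamma)-\gamma\log\gamma\big).$$

**Lemma 6.2.** *For $s\in H^0(X,-m\gamma K_X)$ we have $\sup|s|^{2/m}\le e^{\Theta(\gamma)}\int|s|^{2/m}d\mu$.*

*Proof.* Normalize the Riemannian metric by $\mathrm{Ric}=g$. The function $u=m^{-1}\log(|s|^2+\epsilon)$ satisfies $\Delta u\ge-6\gamma$. In real dimension six, the entropy-energy inequality [BGL, Thm. 6.8.1] reads
$$\int f^2\log f^2\,d\mu\le3\log\Big(1+\tfrac23\int|\nabla f|^2d\mu\Big)\qquad\text{if }\int f^2d\mu=1.$$
Take $f$ proportional to $e^{pu/2}$. Integration by parts gives $\int|\nabla f|^2d\mu\le3p\gamma/2$. Therefore
$$\frac d{dp}\Big(\frac1p\log\int e^{pu}d\mu\Big)\le\frac{3\log(1+p\gamma)}{p^2}.$$
Integrate over $p\in[1,\infty)$ and let $\epsilon\to0$. ∎

**Proposition 6.3.** *Put $\gamma_1=4V^{-1/3}-1$. Put $\gamma_2=6-\frac32V^{1/3}$ if $V\ge8$, and $\gamma_2=12$ otherwise. Then*
$$\mathcal E\le\max\{\Theta(\gamma_1)+\log10,\ \Theta(\gamma_2)\}.$$

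*Proof.* Apply the construction of Section 4 with $U=R(X)$, $Y=Z=X$, $H=-K_X$ and any point $z$. Let $d\le2$ be the dimension of the final residue field.

*Regularity.* There is nothing to check if $d=0$. Let $u$ be the first valuation of the construction. If it is divisorial, it satisfies (6.1). Then Lemma 4.4, applied once or twice, shows that the weight zero elements of $W$ are regular.

The remaining case is that $\nu=u$ has rational rank two and $d=1$. Let $\sigma$ be regular near $z$, with $u(\sigma)=0$. Choose a model on which $u$ is monomial and $\sigma$ is a unit times $(d\log y\wedge dx)^{-k}$. The function $S_X$ is concave, hence locally Lipschitz, on the cone of monomial valuations. By Dirichlet approximation, there is a nearby monomial divisor $E$ satisfying (6.1).

This divisor is birational to $C\times\mathbb G_m$, where $C$ is the residual curve. The leading term of $\sigma$ along it is $\bar\sigma\,(d\log t)^{-k}$. Apply Lemma 4.4 first to $E$ and then to $\mathrm{ord}_t$. This shows that $\bar\sigma$ is regular on $C$.

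Proposition 4.3, Lemma 6.2 and Theorem 5.1 now give
$$\mathcal E+2\sum_i\eta_i\big(\hat h(Z_i)-h\big)\le\Theta(\gamma)+\kappa_d.\tag{6.2}$$
This holds for any norms at the finite places that satisfy (F).

*A bound for the coefficients.* Put $S=S_X(\mathrm{ord}_z)$. Counting jets gives $S\ge\frac34V^{1/3}$ [Fu]. Let $a$ be such that $-aK_X$ is globally generated. By the classification of base loci [IP], we can take $a=1$ if $V\ge8$, and $a=2$ always. We claim that
$$(1+\eta_0)S+\frac1{2a}\sum_{0<i<p}\eta_i\le3.\tag{6.3}$$

At one place $v$ of good reduction, replace the norm on $R(X)_k$ by
$$\|\sigma\|_T=\inf_{\sigma=\sum\sigma_j}\ \max_j\ e^{-T(\mathrm{ord}_z\sigma_j-3k)}\|\sigma_j\|,\qquad T>0.$$
Here $\mathrm{ord}_z$ is the ordinary multiplicity. A Wronskian lowers the total multiplicity by at most $3q$, and it lowers the total degree by $q$. So this norm is closed. By the Schwarz lemma it satisfies (F), with $h_v$ lowered by $3T$. The height $\hat h(R(X))=\hat h(Z_0)$ changes by $n_vT(S-3)$.

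Let $e=\dim Z_i\ge1$. Choose $e+1$ sections of $-aK_X$ that define a finite map $Z_i\to\mathbb P^e$, with $e$ of them vanishing at $z$. The section ring of $Z_i$ contains a free module of full rank over the polynomial ring they generate. Its monomial basis gives
$$\hat h(Z_i)\ge n_vT\Big(\frac e{a(e+1)}-3\Big)-O(1).$$
For $Z_p=\{z\}$, the difference $\hat h(Z_p)-h$ is bounded below. Divide (6.2) by $T$ and let $T\to\infty$. This proves (6.3).

*Conclusion.* Return to the model norms, for which $h=\hat h(z)$. Choose $z$ of nearly minimal height. By (5.3), the sum in (6.2) is then bounded below by a number arbitrarily close to zero.

If $d=2$, then $p=1$, and (6.3) gives $\eta_0\le\gamma_1$. If $d\le1$, then $\kappa_d=0$, and (6.3) gives $\sum_{i<p}\eta_i\le2a(3-S)\le\gamma_2$. In each case, let $\gamma$ decrease to the stated bound. ∎

## 7. Proof of Theorem 1.2

### 7.1. The case $X\ne\mathbb P^n$

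Let $V=(-K_X)^n$, and put
$$b_n(V)=\frac{(n+1)^n}Vc_n-\log\frac{(2\pi^2)^nn!}V.$$
This function decreases for $V\le(n+1)^n$. By (2.4), the strict inequality in Conjecture 1.1 is equivalent to
$$2\hat h(R(X))-\log\frac{(2\pi^2)^n}{\mathrm{vol}(X)}<b_n(V).$$

For non-singular K-semistable $X\ne\mathbb P^n$ we have $V\le2n^n$. This follows from the classification for $n\le3$, and from [LM] in general.

At a singular point the normalized volume is at most $2(n-1)^n$. This is proved in [Liu, LX] for $n\le3$, and in [OA] in general. Liu's inequality $V\le(1+1/n)^n\,\widehat{\mathrm{vol}}(x,X)$ [Liu] then gives $V\le2(n-1/n)^n$ for singular $X$.

*Threefolds.* We have $b_3(54)>0.33$ and $b_3(40)>2.51>\log10$. A singular $X$ has $V<38$.

For non-singular $X$ the degree $V$ is even, and we use two facts from the classification; see the tables in [ACC]. If $V\ge42$, a two-dimensional torus acts on $X$, so Theorem 1.3 applies. If $V\ge34$, the automorphism group is infinite, so $X$ is not K-stable. Together with Proposition 6.1, this proves part (2).

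For part (1), it remains to apply Proposition 6.3 when $V\le32$:

| $V$ | $\gamma_1\le$ | $\Theta(\gamma_1)+\log10\le$ | $\gamma_2\le$ | $\Theta(\gamma_2)\le$ | $b_3(V)\ge$ |
|---|---|---|---|---|---|
| $32$ | $0.26$ | $4.23$ | $1.24$ | $4.62$ | $4.67$ |
| $28,\ 30$ | $1/3$ | $4.56$ | $1.5$ | $5.05$ | $5.40$ |
| $8,\dots,26$ | $1$ | $6.47$ | $3$ | $6.75$ | $7.22$ |
| $2,\ 4,\ 6$ | $3$ | $9.06$ | $12$ | $10.6$ | $54$ |

*Torus actions.* The standard estimates for $n!$ and for harmonic numbers give
$$b_n(2n^n)\ge\tfrac12\big(1+\tfrac1n\big)^n\big(1.7219\,n+\tfrac12\log n+0.077\big)-\big(1.9827\,n+\tfrac12\log n+0.307\big).$$
The right side is positive for $n\ge3$ and exceeds $\log10$ for $n\ge10$. Direct evaluation gives
$$b_2(8)>0.02,\qquad b_2(5)>2.32,\qquad b_9(2\cdot9^9)>2.49,$$
and $b_n(2(n-1/n)^n)>2.9$ for $2\le n\le8$. Non-singular del Pezzo surfaces of degree at least six are toric. Part (3) now follows from Theorem 1.3 and part (1).

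### 7.2. The case $X=\mathbb P^n$

Over $F$, identify $R(X)_k$ with the forms of degree $j=(n+1)k$. Let $\mathbf m_k$ be the exterior product of the monomials. The Wronskian of order $j$ is a linear form on $\det R(X)_k$, with value $\pm1$ on $\mathbf m_k$. So $\|\mathbf m_k\|\ge1$ for every closed norm, with equality for $\mathbb P^n_{\mathbb Z}$.

The archimedean contribution is maximal exactly at Kähler–Einstein metrics [AB1]. This proves the inequality, and the sufficiency of the condition for equality.

Suppose that equality holds and $\mathcal X$ is normal. Then the metric is Kähler–Einstein, and $\log\|\mathbf m_k\|_v=o(k^{n+1})$ at each finite place.

Use the notation of Lemma 2.4. A component $E$ of the special fiber of $\mathcal X'$ defines a closed multiplicative norm $|\cdot|_E$, by the order of vanishing of sections of $-k\mathcal K_{\mathcal X'}$. We have $\|\cdot\|_v=\max_E\lambda_E^k|\cdot|_E$, where $\lambda_E\ge1$ records the coefficient of $E$ in $\mathcal C$. Hence $\mathcal C=0$ and $\log|\mathbf m_k|_E=o(k^{n+1})$.

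Extend $|\cdot|_E$ to all forms. After a finite extension, choose an orthonormal basis $\ell_0,\dots,\ell_n$ of the linear forms. We claim that the $\ell_i/\ell_0$ are étale coordinates at the generic point of $E$.

Suppose not, and lift a general point of $E$. After a unimodular change of basis, the $1$-jet of $\ell_1$ at that point is divisible by some $\varpi$ with $|\varpi|<1$. The $j$-jet of every integral multiple of $\ell_1^{3j/4}$ is then divisible by $\varpi^{j/4}$. These multiples form a fixed proportion of $R(X)_k$. Evaluating the Wronskian gives $\log|\mathbf m_k|_E\ge ck^{n+1}$, a contradiction.

Thus each $|\cdot|_E$ is a Gauss norm with $|\mathbf m_k|_E=1$. Any two Gauss norms are simultaneously diagonalizable. If two of ours were distinct, their maximum would have $\log\|\mathbf m_k\|\ge ck^{n+1}$. So there is only one component, and $\mathcal X'$ is a projective space.

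Since $\mathcal C=0$, the base change of $\mathcal X$ was already normal. Hence $\mathcal X$ is a Severi–Brauer scheme over $\mathbb Z$. As $\mathrm{Br}(\mathbb Z)=0$, it is $\mathbb P^n_{\mathbb Z}$. ∎

## 8. Discussion and outlook

We have not proved Conjecture 1.1 in general. In dimension three, the singular K-stable varieties remain. For them, the bound (6.3) deteriorates when $-K_X$ has small degree on the centers $Z_i$.

In higher dimensions each use of Proposition 4.3 costs $\log B$, whereas the total allowance $b_n(2n^n)$ is only about $0.36\,n$. A proof of the full conjecture along these lines would need a bound on the accumulated cost of all the steps.
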